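\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Harmonic Bergman projectors on Bruhat--Tits buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study harmonic Bergman projectors on the Bruhat--Tits building of a split group of arbitrary rank $r$, over a local field whose residue field has $q$ elements. Suppose that $q$ and $q^{\alpha-1}$ exceed a constant depending only on the root system. We prove that the projector of the radial measure $q^{-\alpha|x|}$ is bounded on $L^p$ for every $1<p<\infty$, with norm of exact order $(p^2/(p-1))^r$, and that it is of weak type $L(\log L)^{r-1}$, with optimal exponent. In the opposite direction, for every $q$ and every $p\neq2$ we exhibit an exponentially decreasing radial measure on the building of $\mathrm{PGL}_3$ whose projector is unbounded on $L^p$.
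\end{abstract}

\section*{Introduction}

This paper develops an $L^p$ theory of harmonic Bergman projectors on Bruhat--Tits buildings of arbitrary rank. These buildings are the discrete counterparts of the symmetric spaces of noncompact type. Those of rank one are homogeneous trees.

Harmonic Bergman spaces on a $q$-homogeneous tree go back to J.~Cohen, F.~Colonna, M.~Picardello and D.~Singman \cite{CCPS}. F.~De Mari, M.~Monti and M.~Vallarino \cite{DMV} compute the reproducing kernel. For the measures $\mu_\alpha(x)=q^{-\alpha|x|}$, $\alpha>1$, they deduce that the projector is bounded on $L^p$ for $1<p<\infty$ and of weak type $(1,1)$, and they ask about other radial measures. Later work treats horocyclic measures \cite{DMR}, nonhomogeneous trees and weighted inequalities \cite{CDMRV,CMR}, and flow measures \cite{OS}. For the real hyperbolic ball see \cite{U,Z}. To our knowledge, no such result is available on an irreducible building of rank at least two.

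There are two reasons to expect a different picture in higher rank. First, the holomorphic Bergman projector of the Lie ball, which has rank two, is unbounded on $L^p$ for large $p$ \cite{BB}. Second, the analysis on trees rests on an orthogonal basis of Haar type. On a building the natural conditional expectations do not commute, as T.~Steger and B.~Trojan \cite{ST} show for triangle buildings, and we know of no such basis and no formula for the kernel.

\bigskip

Let $X$ be the set of special vertices of the building of a split adjoint group of rank $r$. As on symmetric spaces \cite{Fu}, we call a function harmonic if it has the mean value property on all spheres. The measures $\mu_\alpha$ have a natural meaning on $X$, and we write $P_\alpha$ for their projectors. We prove that there is a constant $q_0$, depending only on the root system, such that the following hold whenever $q\ge q_0$ and $q^{\alpha-1}\ge q_0$ (Theorems~\ref{strong} and~\ref{weak}).
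\begin{enumerate}
\item[(i)] $P_\alpha$ is bounded on $L^p(\mu_\alpha)$ for all $1<p<\infty$, with norm comparable to $(p^2/(p-1))^r$.
\item[(ii)] For $\beta>1$ and $1\le p<\infty$, it is bounded on $L^p(\mu_\beta)$ if and only if $p(\alpha-1)>\beta-1$.
\item[(iii)] It is of weak type $L(\log L)^{r-1}$, and the exponent cannot be lowered. In particular it is of weak type $(1,1)$ only in rank one.
\end{enumerate}
Thus there is no critical exponent. Condition (ii) is that of \cite{DMV}, modelled on \cite{FR}, while (iii) parallels the behaviour on the polydisc \cite{HW}. Critical exponents do occur for other measures. Theorem~\ref{counter} gives, on the building of $\mathrm{PGL}_3$ and for every $q$ and $p\ne2$, an exponentially decreasing radial measure whose projector is unbounded on $L^p$.

Our hypothesis covers all $\alpha\ge2$ when $q\ge q_0$, and any given $\alpha>1$ for all but finitely many $q$. We do not compute $q_0$, and we do not know whether (i)--(iii) hold in the remaining cases.

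The proof factors the projector as $RM$, where $R$ sums a function over the ancestors of a vertex and the kernel of $M$ decays exponentially. We obtain this by comparing harmonic functions with multiparameter martingales. The martingales are described through a Koszul complex and a Bochner formula, in the spirit of H.~Garland \cite{Ga} and of J.~Dymara and T.~Januszkiewicz \cite{DJ}; related algebraic questions are studied in \cite{BO,GK}. Since $R$ is unbounded on $L^\infty$, a perturbation argument alone does not reach all $p$. The additional ingredient is an exact commutation relation, Lemma~\ref{generators}.

Section~\ref{s1} describes the setting and proves the geometric lemmas. Section~\ref{s2} contains the factorization. In Section~\ref{s3} we deduce the boundedness results and identify the dual spaces, and in Section~\ref{s4} we construct the unbounded projectors.

The letters $C,c$ and the symbol $O(\cdot)$ refer to positive constants which depend only on the root system. The constants implied by $\lesssim$ and $\simeq$ may also depend on $q$ and on the measure.

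\section{Harmonic Bergman spaces}\label{s1}

\subsection{Preliminaries on buildings}

Let $F$ be a non-archimedean local field with ring of integers $\cO$, uniformizer $\varpi$ of absolute value $q^{-1}$, and residue field of cardinality $q$. Let $\mathbf G$ be the adjoint Chevalley group of a root system $\Phi$, with positive roots $\Phi^+$, simple roots $\gamma_1,\dots,\gamma_r$ and root homomorphisms $u_\gamma$. We put
\[
G=\mathbf G(F),\qquad K=\mathbf G(\cO),\qquad X=G/K,\qquad o=K\in X.
\]
The fundamental coweights $\omega_1,\dots,\omega_r$ identify the cocharacter lattice with $\mathbb Z^r$, and $\varpi^\lambda u_\gamma(s)\varpi^{-\lambda}=u_\gamma(\varpi^{\langle\gamma,\lambda\rangle}s)$. We write $\lambda\le\mu$ for the coordinatewise order, and $\lambda\preceq\mu$ if $\mu-\lambda$ is a (possibly empty) sum of positive coroots. Set
\[
\Lambda=\mathbb N^r,\qquad \one=(1,\dots,1),\qquad h=\max_{\gamma\in\Phi}\langle\gamma,\one\rangle,\qquad |\lambda|=\sum_{\gamma\in\Phi^+}\langle\gamma,\lambda\rangle .
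\]
Let $N$ and $\bar B$ be the $\cO$-points of the positive maximal unipotent subgroup and of the negative Borel subgroup. Put $N_\lambda=\varpi^\lambda N\varpi^{-\lambda}$ and $x_\lambda=\varpi^\lambda o$. Compact groups carry their Haar probability measures. We use the Cartan, Iwasawa and Bruhat decompositions, and the following standard facts \cite{BT,Ma}.
\begin{enumerate}
\item[(F1)] $X$ is the disjoint union of the \emph{spheres} $S_\lambda=Kx_\lambda$, $\lambda\in\Lambda$. For $x\in S_\lambda$ we write $\lambda(x)=\lambda$ and $|x|=|\lambda|$.
\item[(F2)] The stabilizer $K_\lambda$ of $x_\lambda$ in $K$ is generated by $\bar B$ and the groups $u_\gamma(\varpi^{\langle\gamma,\lambda\rangle}\cO)$, $\gamma\in\Phi^+$. It contains $N_\lambda\bar B$, with equality if $\lambda\ge\one$.
\item[(F3)] The set $\cC=N\bar B$ has measure at least $(1+C/q)^{-1}$ in $K$, and on $\cC$ the measure of $K$ is a multiple of the product measure. The Iwahori subgroup $I\supseteq N$ equals $N(I\cap\bar B)$.
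\end{enumerate}
Since $\#Nx_\lambda=[N:N_\lambda]=q^{|\lambda|}$, it follows that
\begin{equation}\label{volume}
\#S_\lambda=(1+O(1/q))\,q^{|\lambda|},\qquad N_\lambda\bar B\ \text{ has measure }1-O(1/q)\text{ in }K_\lambda .
\end{equation}

The norm of a matrix over $F$ is the largest absolute value of its entries. Let $\|g\|$ be the norm of $\Ad g$ in a Chevalley basis. By (F1), $d(go,g'o)=\log_q\|g^{-1}g'\|$ is a $G$-invariant metric, with $d(o,x_\lambda)=\max_\gamma\langle\gamma,\lambda\rangle$. We denote its closed balls by $B(x,m)$. By submultiplicativity of the norm,
\begin{equation}\label{fix}
\|\Ad g-1\|\le q^{-2h}\quad\Longrightarrow\quad g\text{ fixes }B(o,h)\text{ pointwise}.
\end{equation}

\subsection{Harmonic functions and Bergman spaces}

For $\nu\in\Lambda$ put $A_\nu f(go)=\int_Kf(gkx_\nu)\,dk$, and write $A_i=A_{\omega_i}$. We recall the following from \cite{Ma,Pa}.
\begin{enumerate}
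\item[(F4)] The $A_\nu$ commute, and $A_\nu$ is a polynomial of degree at most $|\nu|$ in $A_1,\dots,A_r$. The transpose of $A_i$ is some $A_j$. If the kernel $A_\nu(x,y)$ is nonzero, then $\lambda(y)\preceq\lambda(x)+\nu$.
\end{enumerate}
The last property, applied to $(x,y)$ and to $(y,x)$, gives
\begin{equation}\label{lip}
\textstyle\sum_i|\lambda_i(x)-\lambda_i(y)|\le C\,d(x,y).
\end{equation}

\begin{defn}
A function $f$ on $X$ is \emph{harmonic} if $A_\nu f=f$ for all $\nu\in\Lambda$, or equivalently if $A_if=f$ for all $i$. For $t\in(0,1)^r$ write $t^\lambda=\prod_it_i^{\lambda_i}$, and consider the finite measure
\[
\sigma(x)=\sigma_t(x)=q^{-|x|}\,t^{\lambda(x)} .
\]
The \emph{Bergman space} $\cA^p(\sigma)$ consists of the harmonic functions in $L^p(\sigma)$. The \emph{Bergman projector} $P$ is the orthogonal projection of $L^2(\sigma)$ onto $\cA^2(\sigma)$. We call $t$ \emph{dominant} if $t^{\gamma^\vee}\le1$ for all $\gamma\in\Phi^+$.
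\end{defn}

The measure $\mu_\alpha(x)=q^{-\alpha|x|}$, $\alpha>1$, corresponds to $t^\lambda=q^{(1-\alpha)|\lambda|}$. This $t$ is dominant, and $t_i\le q^{1-\alpha}$. For $\mathbf G=\mathrm{PGL}_2$ we recover the setting of \cite{DMV}.

\subsection{Predecessors and martingales}

Let $V_\lambda\subseteq L^2(K)$ be the space of right $K_\lambda$-invariant functions, and let $E_\lambda$ be the orthogonal projection onto it. We identify a function $f$ on $X$ with the family $f_\lambda\in V_\lambda$ given by $f_\lambda(k)=f(kx_\lambda)$. By (F2) the spaces $V_\lambda$ increase with $\lambda$, and the \emph{predecessor} $p_i(kx_\lambda)=kx_{\lambda-\omega_i}$ is well defined when $\lambda_i\geq1$. We set
\[
(U_if)_\lambda=f_{\lambda-\omega_i}\quad(\text{zero if }\lambda_i=0),\qquad (D_if)_\lambda=E_\lambda f_{\lambda+\omega_i},\qquad D^\nu=\textstyle\prod_iD_i^{\nu_i}.
\]
A \emph{martingale} is a function with $D_if=f$ for all $i$.

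Let $\fm(x)=1/\#S_{\lambda(x)}$. We write $T^*$ and $\|T\|_2$ for the adjoint and the norm of an operator on $L^2(\fm)$. The $U_i$ are commuting isometries of this space, and $U_i^*=D_i$.

\begin{lem}\label{angle}
If $i\ne j$, then $\|[D_i,U_j]\|_2\le Cq^{-c}$.
\end{lem}
\begin{proof}
For $J\subseteq\{1,\dots,r\}$, let $N^J\subseteq N$ be generated by the $u_\gamma(\cO)$ with $\gamma\in\Phi^+$ in the span of $\{\gamma_k:k\in J\}$. Let $e_J$, $e_k$ and $e$ be the Haar measures of $N^J$, $N^{\{k\}}$ and $N$. If $(k_1,\dots,k_l)$ is a reduced word for the longest element of the Weyl group of $J$, then
\begin{equation}\label{word}
e_{k_1}*\dots*e_{k_l}=e_J+O(1/q)\quad\text{in total variation.}
\end{equation}
To see this, consider the map $(a_1,\dots,a_l)\mapsto u_{\gamma_{k_1}}(a_1)\cdots u_{\gamma_{k_l}}(a_l)$ of \cite{Lu} over $\cO/\varpi^m\cO$. It is injective on tuples of units. Indeed, for a unit $a$ we have $u_{\gamma_k}(a)\in u_{-\gamma_k}(\pm a^{-1})s_k\bar B$, where $s_k$ is the simple reflection. So $\pm a_1^{-1}$ is the first coordinate of the product in its Bruhat cell, and we may cancel the first factor and repeat. Since $N^J$ has $q^{ml}$ points modulo $\varpi^m$ and $m$ is arbitrary, \eqref{word} follows.

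By \eqref{word} with $\#J=2$, the idempotents $e_k$ satisfy the braid relations up to $O(1/q)$. Hence a product of boundedly many $e_k$ equals $e+O(1/q)$ as soon as it contains, as a subword, a reduced word for the longest element. Let $J,J'$ be the complements of $\{j\},\{i\}$, and let $\ell=\#\Phi^+$. We obtain $(e_J*e_{J'})^{*\ell}=e+O(1/q)$. In a unitary representation of $N$, both $e_J-e$ and $e_{J'}-e$ are orthogonal projections. Therefore
\[
\|e_Je_{J'}-e\|^{2\ell}\le\|(e_Je_{J'})^\ell-e\|\le C/q .
\]

Fix $\mu\in\Lambda$, and let $n\in N$ act on $L^2(K)$ as right translation by $\varpi^\mu n\varpi^{-\mu}$. Then $N^J$ fixes $V_{\mu+\omega_j}$ and $N^{J'}$ fixes $V_{\mu+\omega_i}$. Using \eqref{volume} in the last step, we get
\[
E_{\mu+\omega_j}E_{\mu+\omega_i}=E_{\mu+\omega_j}\,e\,E_{\mu+\omega_i}+O(q^{-c})=E_\mu+O(q^{-c}).
\]
Finally, $[D_i,U_j]$ is the direct sum of the maps $E_{\mu+\omega_j}-E_\mu\colon V_{\mu+\omega_i}\to V_{\mu+\omega_j}$.
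\end{proof}

The next lemma says that averaging cannot create oscillations at much finer scales.

\begin{lem}\label{scales}
Let $\kappa,\nu\in\Lambda$ with $\kappa\le\nu\le\kappa+\one$, and let $Z$ be the span of the right $K_\kappa$-translates of $V_\nu$. If $\mu\ge\kappa$, then $E_\mu Z\subseteq Z$. If moreover $\mu_i>\kappa_i+2h$, then $Z\cap V_\mu\subseteq V_{\mu-\omega_i}$.
\end{lem}
\begin{proof}
The first claim holds because $K_\mu\subseteq K_\kappa$. Let $\Gamma$ be the pointwise stabilizer of $B(x_\kappa,h)$ in $K$. It is normal in $K_\kappa$ and contained in $K_\nu$, so the functions in $Z$ are right $\Gamma$-invariant. If $\langle\gamma,\omega_i\rangle>0$, then $\langle\gamma,\mu-\omega_i-\kappa\rangle\ge2h$, and \eqref{fix} gives $u_\gamma(\varpi^{\langle\gamma,\mu-\omega_i\rangle}\cO)\subseteq\Gamma$. By (F2), these groups and $K_\mu$ generate $K_{\mu-\omega_i}$.
\end{proof}

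\subsection{Two algebras of operators}

All operators below have the form $Tf(x)=\sum_yT(x,y)f(y)$ and commute with $K$. We put
\[
\|T\|=\sup_x\sum_y|T(x,y)|,\qquad \|T\|_{\lambda\mu}=\sum_{y\in S_\mu}|T(x_\lambda,y)|.
\]
Summing $|T(x,y)|\fm(x)$ over $S_\lambda\times S_\mu$ in two ways gives
\begin{equation}\label{adj}
\|T^*\|_{\mu\lambda}=\|T\|_{\lambda\mu}.
\end{equation}

\begin{defn}
An operator $T$ has \emph{width} at most $m\in\mathbb N$ if $T(x,y)=0$ for $d(x,y)>m$. It has \emph{order} at most $m$ if, in addition,
\begin{equation}\label{order}
[T,U_i]\,U_i^m=0,\qquad i=1,\dots,r.
\end{equation}
\end{defn}

Condition \eqref{order} says that $TU_i^{m+k}=U_i^kTU_i^m$ for all $k\ge0$. Hence the order of a product is at most the sum of the orders.

\begin{lem}\label{generators}
The operators $U_j$, $D_j$ and $A_j$ have order at most $C$. Consequently $A_\nu$ has order at most $C|\nu|$.
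\end{lem}
\begin{proof}
All three have width at most $h$. Relation \eqref{order} is clear for $U_j$, and also for $D_i$ because $D_iU_i=1$. Let $j\ne i$ and $m=2h$. Both $D_jU_i^{m+1}f$ and $U_iD_jU_i^mf$ vanish on $S_\lambda$ unless $\kappa=\lambda-(m+1)\omega_i\in\Lambda$. In that case they equal $E_\lambda f_{\kappa+\omega_j}$ and $E_{\lambda-\omega_i}f_{\kappa+\omega_j}$, which coincide by Lemma~\ref{scales}.

For $A_j$, it suffices by $K$-equivariance to find $m\le C$ such that
\begin{equation}\label{shift}
U_i^{m+1}f(\varpi^\lambda z)=U_i^mf(\varpi^{\lambda-\omega_i}z),\qquad\lambda\in\Lambda,\ z\in B(o,h).
\end{equation}
By \eqref{lip} we can choose $m\ge4h$ so that both sides vanish when $\lambda_i\le4h$. Assume then that $\lambda_i>4h$.

Let $a=\varpi^{\omega_i}$, and let $\mathbf L$ be the Levi subgroup centralizing $\omega_i$. Write $z=nlo$, with $l\in\mathbf L(F)$ and $n$ in the unipotent radical whose roots satisfy $\langle\gamma,\omega_i\rangle>0$. Since $\Ad l$ is the block diagonal part of $\Ad(nl)$, we have $\|l\|\le q^h$ and $\|n\|\le q^{2h}$. Therefore
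\begin{equation}\label{contract}
\|\Ad(\varpi^\nu n\varpi^{-\nu})-1\|\le q^{2h-\nu_i},\qquad\nu\in\Lambda.
\end{equation}
In particular $n'=\varpi^\lambda n\varpi^{-\lambda}\in K$. Write $\varpi^\lambda l=k\varpi^\mu k'$, where $k,k'\in\mathbf L(\cO)$ and the coordinates of $\mu$ other than $\mu_i$ are nonnegative. Comparing norms on the Lie algebra of the unipotent radical gives $\mu_i\ge\lambda_i-h\geq1$. Thus $\varpi^\lambda z=n'kx_\mu\in S_\mu$.

If $\mu_i\le m$, the left side of \eqref{shift} vanishes. Otherwise, by \eqref{contract} and \eqref{fix},
\[
p_i^{m+1}(\varpi^\lambda z)=n'a^{-m-1}\varpi^\lambda lo=\varpi^\lambda a^{-m-1}(a^{m+1}na^{-m-1})\,lo=\varpi^\lambda a^{-m-1}lo .
\]
Replacing $(\lambda,m+1)$ by $(\lambda-\omega_i,m)$ replaces $\mu$ by $\mu-\omega_i$. This leads to the same alternative and to the same vertex, which proves \eqref{shift}. The claim on $A_\nu$ follows from (F4).
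\end{proof}

Let $\fA$ be the set of sums $T=\sum_{m\geq0}T_m$, where $T_m$ has order at most $m$ and $\sum2^m\|T_m\|<\infty$. Let $\|T\|_\fA$ be the infimum of the latter sums. Put $\delta=1/(2+2rh)$, and let $\fL$ be the set of operators with
\[
\|T\|_\fL=\sup_x\sum_y|T(x,y)|\,2^{\delta d(x,y)}<\infty .
\]
Both are unital Banach algebras, and $\|T\|_\fL\le\|T\|_\fA$. We also define
\[
\nabla=\prod_{i=1}^r(1-U_i),\qquad R_i=\sum_{k\ge0}U_i^k,\qquad R=R_1\cdots R_r=\nabla^{-1}.
\]
Let $\cT$ be the space of functions of polynomial growth in $|x|$. It is contained in $L^2(\sigma)$. The operator $R$ and the elements of $\fL$ preserve $\cT$, and their compositions involve only absolutely convergent sums there. Although $R\notin\fL$, we have the following.

\begin{lem}\label{conj}
If $T\in\fA$, then $\|\nabla TR\|_\fL\le C\|T\|_\fA$.
\end{lem}
\begin{proof}
If $T$ satisfies \eqref{order}, then
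\[
(1-U_i)TR_i=T+[T,U_i]R_i=T+[T,U_i]\sum_{k<m}U_i^k ,
\]
and this operator satisfies \eqref{order} too. Applying this for $i=1,\dots,r$, we see that $\nabla T_mR$ has width at most $(1+rh)m$ and norm at most $(1+2m)^r\|T_m\|$. Now sum over $m$.
\end{proof}

\section{The reproducing kernel of $\cA^2(\sigma)$}\label{s2}

In this section $q$ is large in terms of $\Phi$. We parametrize martingales by a local operator, convert them into harmonic functions, and then factor the projector.

\subsection{A Koszul complex}

For tuples of functions $v=(v_i)$ and $w=(w_{ij})_{i<j}$, with $w_{ji}=-w_{ij}$, put
\[
\partial v=\sum_iU_iv_i,\qquad(\partial_2w)_i=\sum_{j\ne i}U_jw_{ij},\qquad\Box=\partial^*\partial+\partial_2\partial_2^* .
\]
Since $\partial\partial_2=0$, the operator $\Box$ commutes with its two summands. From $(\partial_2^*v)_{ij}=D_jv_i-D_iv_j$ we obtain
\begin{equation}\label{bochner}
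(\Box v)_i=\Big(1+\sum_{j\ne i}U_jD_j\Big)v_i+\sum_{j\ne i}[D_i,U_j]v_j .
\end{equation}
Say that $v$ has \emph{degree} $\mu$ if each $v_i$ is supported on $S_{\mu-\omega_i}$, and let $\mu^-$ be the coordinatewise maximum of $\mu-\one$ and $0$. Formula \eqref{bochner} shows that
\begin{equation}\label{local}
\text{$\Box$ preserves degrees, and in degree $\mu$ its entries are combinations of the $E_\nu$, $\nu\ge\mu^-$.}
\end{equation}
These $E_\nu$ are averages over subgroups of $K_{\mu^-}$. Hence every polynomial in $\Box$ has width at most $2h$.

\begin{lem}\label{box}
The matrix $\Box$ is invertible over $\fA$. Its inverse is a limit of real polynomials in $\Box$, and $\|\Box^{-1}\|_\fA\le C$.
\end{lem}
\begin{proof}
Let $\pi(z)=\prod_{k=1}^r(1-z/k)$. It annihilates $1$ plus any sum of $r-1$ commuting projections. By Lemma~\ref{angle}, the projections $U_jD_j$ commute up to $O(q^{-c})$ in $\|\cdot\|_2$. So \eqref{bochner} gives $\|\pi(\Box)\|_2\le Cq^{-c}$.

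An operator of width at most $2h$ satisfies $\|T\|\le q^C\|T\|_2$, by \eqref{volume} and \eqref{lip}. This applies to all powers of $\pi(\Box)$. Hence there is $n$, depending only on $\Phi$, with $\|\pi(\Box)^n\|\le C/q$. By Lemma~\ref{generators}, $\|\pi(\Box)^n\|_\fA\le C/q\le1/2$. Writing $1-\pi(z)^n=z\pi_1(z)$, we get $\Box^{-1}=\pi_1(\Box)\sum_{k\geq0}\pi(\Box)^{nk}$.
\end{proof}

Set $H=\Box^{-1}\partial^*$ and $\Pi=1-\partial H$. Then $\Pi\partial=\partial\partial_2\partial_2^*\Box^{-1}=0$. So $\Pi$ is a self-adjoint idempotent which acts separately on each sphere, and
\begin{equation}\label{Pi}
\Pi U_i=0,\qquad\Pi\nabla=\Pi,\qquad\|H\|_\fA+\|\Pi\|_\fA\le C .
\end{equation}

\subsection{Harmonic extension}

\begin{prop}\label{wavelet}
There is an operator $W$ with $\|W\|_\fL\le C$, $\Pi W=\Pi$ and $W\Pi=W$, such that $RWg$ is a martingale for every $g$.
\end{prop}
\begin{proof}
Write $\partial\Box^{-1}=(J_1,\dots,J_r)$ and $J=\sum_iJ_i$. The operator $J_i$ maps functions on $S_\lambda$ to functions on $S_{\lambda+\omega_i}$, and $\Pi J=0$. Define $W=\nabla\sum_{n\ge0}J^n\Pi$; the sum is finite at each vertex. The two identities are immediate.

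Let $f=RWg$, so that $f=\Pi g+Jf$ and $\Pi f=\Pi g$. Put $v_i=D_if-f$. Then
\[
\partial\Box^{-1}v=(1-\Pi)f-Jf=0,\qquad(\partial_2^*v)_{ij}=v_i-v_j .
\]
Therefore
\[
v=\partial^*\partial\Box^{-1}v+\Box^{-1}\partial_2\partial_2^*v=\Box^{-1}\partial_2\big((v_i-v_j)_{i<j}\big).
\]
Since $\Box^{-1}\partial_2$ raises $\sum_i\lambda_i$ by one, induction gives $v=0$. Thus $f$ is a martingale.

Suppose now that $g$ is supported on $S_\kappa$. Then $f_\mu=0$ unless $\mu\ge\kappa$. Let $Z$ be the space of Lemma~\ref{scales} for the pair $\kappa^-\le\kappa$. By \eqref{local} and the recursion $f=\Pi g+Jf$, all the $f_\mu$ lie in $Z$. If $\mu_i>\kappa_i+2h$, the lemma gives $f_\mu=E_{\mu-\omega_i}f_\mu=f_{\mu-\omega_i}$. Hence $(1-U_i)f$, and so $\nabla f$, vanishes on all such spheres.

It follows that $\|W\|_{\mu\kappa}=0$ unless $\kappa\le\mu\le\kappa+2h\one$. Only the terms with $n\le2hr$ contribute to the remaining pairs, and $\|J\|_\fL\le C$. This proves the bound.
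\end{proof}

The next operator is the Poisson transform. The point is that it is close to the identity in $\fA$.

\begin{prop}\label{poisson}
For $\nu\in\Lambda$ and $n\ge1$,
\begin{equation}\label{couple}
\|A_\nu-D^\nu\|\le C/q,\qquad\|A_{n\one+\nu}-A_{n\one}D^\nu\|\le(C/q)^n .
\end{equation}
The operator $Q=1+\sum_{n\ge0}(A_{(n+1)\one}-A_{n\one}D^{\one})$ satisfies $\|Q-1\|_\fA\le C/q$, and it maps martingales in $\cT$ to harmonic functions.
\end{prop}
\begin{proof}
By (F3) and \eqref{volume}, both $A_\nu f(kx_\lambda)$ and $D^\nu f(kx_\lambda)$ are within $C\|f\|_\infty/q$ of
\begin{equation}\label{Navg}
\int_Nf(k\varpi^\lambda ux_\nu)\,du .
\end{equation}
This is the first estimate. If $\lambda\ge\one$, then $D^\nu f(kx_\lambda)$ equals \eqref{Navg} exactly, by (F2).

Fix $g\in G$ and let $a=\varpi^\one$. Take independent Haar distributed elements $k\in K$ and $u_1,u_2,\ldots\in N$, and set $g_0=gk$, $g_j=g_{j-1}au_j$. Since $a^jNa^{-j}\subseteq K$, the element $g_n$ has the law of $gka^n$. Thus
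\[
(A_{n\one+\nu}-A_{n\one}D^\nu)f(go)=\mathbb E\big[f(g_nx_\nu)-D^\nu f(g_no)\big].
\]
Call an element of $G$ \emph{good} if it lies in $K\varpi^\lambda\cC=K\varpi^\lambda\bar B$ for some $\lambda\in\Lambda$. If $g_{j-1}=k'\varpi^\lambda b$ with $k'\in K$ and $b\in\bar B$, then $g_j=k'\varpi^{\lambda+\one}b'u_j$ with $b'=a^{-1}ba\in I$. So $g_j$ is good. Moreover $b'u_jx_\nu$ is uniformly distributed on $Ix_\nu=Nx_\nu$. Hence the bracket above has conditional expectation zero when $g_{n-1}$ is good.

For every $k''\in K$, (F3) shows that $k''u_j\notin\cC$ with probability at most $C/q$. By the Cartan decomposition of $g_{j-1}a$, the element $g_j$ fails to be good with conditional probability at most $C/q$. The same bound holds for $g_0$. So $g_{n-1}$ fails to be good with probability at most $(C/q)^n$, which proves \eqref{couple}.

The $n$-th term of $Q$ has order at most $C(n+1)$, so $\|Q-1\|_\fA\le C/q$. Let $f\in\cT$ be a martingale. The series telescopes, and \eqref{couple} gives $A_{n\one+\nu}f\to Qf$ pointwise for each $\nu$. By \eqref{lip}, $A_iA_{n\one}$ is a convex combination of operators $A_\lambda$ with $\lambda-n\one$ bounded. Letting $n\to\infty$ yields $A_iQf=Qf$.
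\end{proof}

\subsection{A factorization of the projector}

Let $\varepsilon=\max\{1/q,t_1,\dots,t_r\}$ and $w_\lambda=\sigma(S_\lambda)=(1+O(1/q))\,t^\lambda$. The reproducing kernel of $\cA^2(\sigma)$ is $P(x,y)/\sigma(y)$.

\begin{thm}\label{factor}
There is $q_0$, depending only on $\Phi$, with the following property. Assume that
\begin{equation}\tag{H}\label{H}
t\text{ is dominant}\qquad\text{and}\qquad\varepsilon\le1/q_0 .
\end{equation}
Then $P=RM$ on $\cT$, where $\|M-W\|_\fL\le C\varepsilon$. Moreover
\begin{equation}\label{blocks}
\|P\|_{\lambda\mu}\le C\prod_i2^{-c(\mu_i-\lambda_i)_+}\quad\text{for all }\lambda,\mu,\qquad\|P\|_{\lambda\mu}\ge\tfrac12\quad\text{for }\mu\le\lambda .
\end{equation}
\end{thm}
\begin{proof}
Let $\widetilde U_i=t_i\,\sigma^{-1}(A_i^{\mathsf T}-1)\sigma$. This is the adjoint of $t_i(A_i-1)$ in $L^2(\sigma)$. Conjugation by $\sigma$ multiplies each $U_j$ by a constant, so $\widetilde U_i$ has order at most $C$. For $x\in S_\lambda$ and $y\in S_\mu$,
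\[
(\widetilde U_i+t_i)(x,y)=t_i\frac{w_\mu}{w_\lambda}A_i^*(x,y)=(1+O(1/q))\,t^{\mu+\omega_i-\lambda}A_i^*(x,y).
\]
By (F4) and dominance, $t^{\mu+\omega_i-\lambda}\le1$ on the support of $A_i^*$, with equality on the support of $U_i$. Also $\|A_i^*-U_i\|\le C/q$ by \eqref{couple}, \eqref{adj} and \eqref{lip}. Therefore $\|\widetilde U_i-U_i\|_\fA\le C\varepsilon$.

Put $\tilde\partial v=\sum_i\widetilde U_iv_i$ and
\[
Y=\Pi+\tilde\partial H=1+(\tilde\partial-\partial)H .
\]
For large $q_0$ this is invertible in $\fA$, with $\|Y^{-1}-1\|_\fA\le C\varepsilon$. For $f\in\cT$ we have
\begin{equation}\label{split}
f=\Pi Y^{-1}f+\tilde\partial HY^{-1}f ,
\end{equation}
and the last term is orthogonal to $\cA^2(\sigma)$. So $Pf$ will be found if we produce a harmonic $\varphi\in\cT$ with $\Pi Y^{-1}\varphi=\Pi Y^{-1}f$.

Since $\Pi=\Pi\nabla$ and $\Pi W=\Pi$,
\[
\Pi Y^{-1}QRW=\Pi+S,\qquad\text{where}\quad S=\Pi\,\nabla(Y^{-1}Q-1)R\,W .
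\]
By Lemma~\ref{conj}, $\|S\|_\fL\le C\varepsilon$, so $1+S$ is invertible in $\fL$. Let
\[
g=(1+S)^{-1}\Pi Y^{-1}f,\qquad\varphi=QRWg .
\]
The function $\varphi\in\cT$ is harmonic by Propositions~\ref{wavelet} and~\ref{poisson}. From $g=\Pi Y^{-1}f-Sg$ we get $\Pi g=g$, and hence $\Pi Y^{-1}\varphi=(1+S)g=\Pi Y^{-1}f$. By \eqref{split} applied to $f-\varphi$,
\begin{equation}\label{residual}
Pf=\varphi,\qquad f-Pf=\tilde\partial HY^{-1}(f-Pf).
\end{equation}
Thus $P=RM$ with $M=(\nabla QR)\,W(1+S)^{-1}\Pi Y^{-1}$. Lemma~\ref{conj} and $W\Pi=W$ give $\|M-W\|_\fL\le C\varepsilon$.

For every $T\in\fL$, \eqref{lip} gives
\[
\|RT\|_{\lambda\mu}\le\sum_{\kappa\le\lambda}\|T\|_{\kappa\mu}\le\|T\|_\fL\sum_{\kappa\le\lambda}\prod_i2^{-c|\kappa_i-\mu_i|}\le C\|T\|_\fL\prod_i2^{-c(\mu_i-\lambda_i)_+}.
\]
Taking $T=M$ proves the upper bound in \eqref{blocks}.

For the lower bound, note that $\sum_i\#S_{\mu-\omega_i}<\#S_\mu$. So there is a nonzero $g=\Pi g$ supported on $S_\mu$. The martingale $f=RWg$ satisfies $E_\mu f_\lambda=g_\mu$ for $\lambda\ge\mu$, whence $\|RW\|_{\lambda\mu}\ge1$. Taking $T=M-W$ gives $\|P\|_{\lambda\mu}\ge1-C\varepsilon\ge1/2$.
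\end{proof}

\section{Boundedness of the Bergman projector}\label{s3}

Throughout this section we assume \eqref{H} and write $\sigma=\sigma_t$. Self-adjointness gives $|P(x,y)|\sigma(x)=|P(y,x)|\sigma(y)$, and $|P(y,x)|\le C$ by \eqref{blocks}. So the series $Pf(x)$ converges for all $f\in L^1(\sigma)$. We write $t^s=(t_1^s,\dots,t_r^s)$, and $|T|$ for the operator with kernel $|T(x,y)|$. We first state the two main theorems and their consequences; the theorems are proved in Subsection~\ref{proofs}.

\begin{thm}\label{strong}
Let $1\le p<\infty$ and $s>0$. The operator $P$ extends from the finitely supported functions to a bounded operator on $L^p(\sigma_{t^s})$ if and only if $s<p$. In that case $|P|$ is bounded too, and $P$ is a projection onto $\cA^p(\sigma_{t^s})$. Moreover
\[
\|P\|_{L^p(\sigma)\to L^p(\sigma)}\simeq\Big(\frac{p^2}{p-1}\Big)^r,\qquad1<p<\infty .
\]
\end{thm}

\begin{thm}\label{weak}
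Let $\rho\ge0$. The estimate
\begin{equation}\label{weakineq}
\sigma\{|Pf|>\tau\}\lesssim\int_X\frac{|f|}\tau\log^\rho\Big(e+\frac{|f|}\tau\Big)\,d\sigma,\qquad f\in L^1(\sigma),\ \tau>0,
\end{equation}
holds if and only if $\rho\ge r-1$.
\end{thm}

For the standard measures, Theorem~\ref{strong} reads as follows.

\begin{cor}
Let $q\ge q_0$, $\beta>1$ and $1\le p<\infty$. If $q^{\alpha-1}\ge q_0$, then $P_\alpha$ is a bounded projection of $L^p(\mu_\beta)$ onto $\cA^p(\mu_\beta)$ if and only if $p(\alpha-1)>\beta-1$. In particular, $\cA^p(\mu_\beta)$ is complemented in $L^p(\mu_\beta)$ for all such $\beta$ and $p$.
\end{cor}

The \emph{Bloch space} $\mathcal B$ consists of the harmonic functions $\varphi$ with $\|\nabla\varphi\|_\infty<\infty$.

\begin{cor}
For $1<p<\infty$, the dual of $\cA^p(\sigma)$ is $\cA^{p'}(\sigma)$ under the integral pairing. The projector maps $L^\infty$ boundedly onto $\mathcal B$, and it induces an isomorphism $\cA^1(\sigma)^*\cong\mathcal B$.
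\end{cor}
\begin{proof}
The first claim holds because $P$ is a self-adjoint projection, bounded on $L^p(\sigma)$ and $L^{p'}(\sigma)$. Since $\nabla P=M$, it maps $L^\infty$ into $\mathcal B$. If $\varphi\in\mathcal B$, then $f=\Pi Y^{-1}\varphi=\Pi(\nabla Y^{-1}R)\nabla\varphi$ is bounded by Lemma~\ref{conj}, and $Pf=\varphi$ by \eqref{split}.

If $f\in L^\infty$ and $Pf=0$, then \eqref{residual} gives $f=\tilde\partial v$ with $v$ bounded, so $f$ annihilates $\cA^1(\sigma)$. The converse holds since $\cA^2(\sigma)\subseteq\cA^1(\sigma)$. Hence $\cA^1(\sigma)^*=L^\infty/\ker P\cong\mathcal B$.
\end{proof}

\subsection{Proofs of Theorems~\ref{strong} and~\ref{weak}}\label{proofs}

Both lower bounds use the same test functions. Let $y=x_{n\one}$, so that $\sigma(y)=e^{-\zeta n}$ for a constant $\zeta>0$. Let $f_n$ be the indicator function of $\{y\}$ divided by $\sigma(y)$. By \eqref{blocks},
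\begin{equation}\label{test}
\|f_n\|_{L^p(\sigma)}=e^{\zeta n/p'},\qquad\|Pf_n\|_{L^1(\sigma)}=\sum_x|P(y,x)|\ge\tfrac12(n+1)^r .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{strong}]
Suppose that $\theta=s/p<1$. The norm of $f$ in $L^p(\sigma_{t^s})$ is comparable to the $\ell^p(\Lambda)$ norm of $t^{\theta\lambda}\|f_\lambda\|_{L^p(K)}$. By \eqref{adj} and Schur's test,
\[
\|(|P|f)_\lambda\|_{L^p(K)}\le\sum_\mu\|P\|_{\lambda\mu}\|f_\mu\|_{L^p(K)} .
\]
Self-adjointness gives $w_\lambda\|P\|_{\lambda\mu}=w_\mu\|P\|_{\mu\lambda}$. Hence, by \eqref{blocks},
\[
t^{\theta(\lambda-\mu)}\|P\|_{\lambda\mu}\le C\|P\|_{\lambda\mu}^{1-\theta}\|P\|_{\mu\lambda}^\theta\le C\prod_i2^{-c(1-\theta)(\mu_i-\lambda_i)_+-c\theta(\lambda_i-\mu_i)_+}.
\]
By Young's inequality on $\mathbb Z^r$, the norm of $|P|$ is at most $C(\theta(1-\theta))^{-r}$. For $s=1$ this is the stated upper bound. The lower bound follows for $p\le2$ from \eqref{test} with $n=\lceil p'\rceil$, and for $p>2$ by duality.

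By density, the range of $P$ consists of harmonic functions. Conversely, let $\varphi\in\cA^p(\sigma_{t^s})$. Since $t^{\theta\lambda}\|\varphi_\lambda\|_{L^1(K)}$ is bounded, $\varphi v\in L^1(\sigma)$ for every $v\in\cT$. Fubini's theorem gives $\int\varphi\,\overline{\widetilde U_iv}\,d\sigma=0$. By \eqref{residual}, $\varphi$ is then orthogonal to $f-Pf$ for every finitely supported $f$. This means that $P\varphi=\varphi$.

It remains to prove necessity. By the mean value property, $Pf(o)=\sigma(X)^{-1}\int f\,d\sigma$. This functional is bounded on $L^p(\sigma_{t^s})$ only if $t^{(1-s)\lambda(\cdot)}\in L^{p'}(\sigma_{t^s})$. That forces $s<p$ or $s=p=1$, and \eqref{test} excludes the latter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $\dagger$ denote the adjoint in $L^2(\sigma)$. Since $P=P^\dagger$, we have $|Pf|\le|M|^\dagger g$, where $g=R_1^\dagger\cdots R_r^\dagger|f|$. Here
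\[
R_i^\dagger f(x)=\frac1{\sigma(x)}\int_{\Sigma_i(x)}f\,d\sigma,\qquad\Sigma_i(x)=\bigcup_{k\ge0}p_i^{-k}(x),\qquad\sigma(\Sigma_i(x))\le C\sigma(x).
\]
For fixed $i$, any two sets $\Sigma_i(x)$ are nested or disjoint. So $R_i^\dagger$ is dominated by a multiple of a maximal operator which is of weak type $(1,1)$ and contractive on $L^\infty$. A composition of $r$ such operators satisfies \eqref{weakineq} with $\rho=r-1$ \cite{Fa}. Setting $\mathcal I=\int|f|\log^{r-1}(e+|f|)\,d\sigma$, we obtain
\begin{equation}\label{dist}
\tau\,\sigma\{g>\tau\}\lesssim\big(1+\log_+(1/\tau)\big)^{r-1}\mathcal I .
\end{equation}

We now truncate as in \cite{SW}. Choose $b\ge1$ with $\sigma(B(x,m))\le b^m\sigma(x)$ for all $x,m$. Let $T_m$ be the part of $|M|^\dagger$ supported on $d(x,y)=m$. Its norm is at most $C2^{-\delta m}$ on $L^1(\sigma)$ and at most $Cb^m$ on $L^\infty$. Split $g=g_m^-+g_m^0+g_m^+$ according to whether $g\le(2b)^{-m}$, $(2b)^{-m}<g\le(2b)^m$ or $g>(2b)^m$.

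The sum $\sum_mT_mg_m^-$ is at most $C$. By \eqref{dist}, the support of $\sum_mT_mg_m^+$ has measure at most $\sum_mb^m\sigma\{g>(2b)^m\}\lesssim\mathcal I$. Again by \eqref{dist}, $\|g_m^0\|_{L^1(\sigma)}\lesssim(1+m)^r\mathcal I$, so $\|\sum_mT_mg_m^0\|_{L^1(\sigma)}\lesssim\mathcal I$. Therefore $\sigma\{|Pf|>C+1\}\lesssim\mathcal I$. Rescaling $f$ gives \eqref{weakineq} for $\rho\ge r-1$.

Conversely, \eqref{weakineq} implies $\sigma\{|Pf_n|>\tau\}\lesssim(2+\zeta n)^\rho/\tau$ for $\tau\ge1$. Use this for $\tau\le e^{\zeta n}$, and use $\|Pf_n\|_{L^2(\sigma)}^2\le e^{\zeta n}$ for larger $\tau$. Integrating in $\tau$ gives $\|Pf_n\|_{L^1(\sigma)}\lesssim(2+\zeta n)^{\rho+1}$. By \eqref{test}, $\rho\ge r-1$.
\end{proof}

\section{Unbounded projectors in rank two}\label{s4}

On a product of homogeneous trees, $P$ is a tensor product of the projectors of \cite{DMV}. It is therefore bounded on $L^p(\sigma_t)$ for all $t$ and all $1<p<\infty$. We show that this fails for $\mathbf G=\mathrm{PGL}_3$. In this section $q$ is arbitrary.

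\begin{thm}\label{counter}
Let $\mathbf G=\mathrm{PGL}_3$ and $1<p<\infty$, $p\ne2$. For all sufficiently small $\eta>0$, the Bergman projector of the measure
\[
\sigma(x)=q^{-(5+\eta)\lambda_1(x)-(2+\eta)\lambda_2(x)}
\]
is unbounded on $L^p(\sigma)$.
\end{thm}

Put $u=1/q$ and $\theta=1+u+u^2$. The measure is $\sigma_t$ with $t_2=q^{-\eta}$ and $t_1=u^3t_2$. We fix a large integer $n$, and write $f_{ij},E_{ij}$ for $f_\lambda,E_\lambda$ when $\lambda=(n+i,n+j)$. Each of $S_{\omega_1}$ and $S_{\omega_2}$ splits into three $N$-orbits, of sizes $q^2$, $q$ and $1$. So for $i,j>-n$, harmonicity on $S_\lambda$ means that
\begin{equation}\label{h3}
E_{ij}(f_{i+1,j}+uf_{i-1,j+1}+u^2f_{i,j-1})=\theta f_{ij}=E_{ij}(f_{i,j+1}+uf_{i+1,j-1}+u^2f_{i-1,j}).
\end{equation}

As in \cite{ST}, we use the Heisenberg group $N$, with law $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$. Let $\psi$ be a character of $\cO$ which is trivial on $\varpi^{2n}\cO$ but not on $\varpi^{2n-1}\cO$. For $|k|<n$, let $e_k\in L^2(K)$ be the right $\bar B$-invariant unit vector which is supported in $\cC$ and is a positive multiple of $\psi(z)1_{\varpi^{n+k}\cO}(x)$ on $N$. These vectors are linearly independent. Averaging over $N_\lambda$ gives, for $i,j>-n$,
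\begin{equation}\label{markov}
E_{ij}e_k=\begin{cases}0,&i+j<0,\\u^{|k-k'|/2}e_{k'},&i+j\ge0,\end{cases}
\end{equation}
where $k'$ is the point of $[-j,i]$ nearest to $k$.

Given $f$, set $c_k(a,b)=\langle f_{k+a,\,b-k},e_k\rangle$ and $d_k=c_k(0,0)$. Define also
\[
\chi(a,b)=\frac{(1-u^{a+1})(1-u^{b+1})(1-u^{a+b+2})}{(1-u)^2(1-u^2)},\qquad a,b\in\mathbb Z .
\]

\begin{lem}\label{solve}
If $f$ is harmonic, $|k|\le n-8$ and $a,b\ge0$, then
\begin{equation}\label{formula}
c_k(a,b)=\big(\chi(a,b)+u^3\chi(a-1,b-1)\big)d_k-u^{3/2}\chi(a-1,b)\,d_{k-1}-u^{3/2}\chi(a,b-1)\,d_{k+1}.
\end{equation}
For $|m|\le n-10$ there is a harmonic function $\varphi^m$ with $d_k=\delta_{km}$, of the form
\[
\varphi^m_{i+m,\,j-m}=\sum_{k\in[-j,i]\cap[-2,2]}\beta_{ijk}\,e_{k+m}.
\]
The real numbers $\beta_{ijk}$ do not depend on $m$ or $n$. They are bounded, vanish unless $i,j\ge-1$, and converge as $j\to\infty$.
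\end{lem}
\begin{proof}
Let $a,b\ge0$ and $|k|\le n-2$. Pairing \eqref{h3} with $e_k$ gives
\begin{equation}\label{rec}
\begin{aligned}
c_k(a+1,b)+uc_k(a-1,b+1)+u^2c_k(a,b-1)&=\theta c_k(a,b),\\
c_k(a,b+1)+uc_k(a+1,b-1)+u^2c_k(a-1,b)&=\theta c_k(a,b).
\end{aligned}
\end{equation}
From \eqref{markov} we obtain the boundary conditions
\begin{equation}\label{bc}
\begin{gathered}
c_k(-1,b+1)=u^{1/2}c_{k-1}(0,b),\qquad c_k(a+1,-1)=u^{1/2}c_{k+1}(a,0),\\
c_k(-1,0)=c_k(0,-1)=0 .
\end{gathered}
\end{equation}
The function $\chi$ is a combination of $1$, $u^a$, $u^b$, $u^{2a+b}$, $u^{a+2b}$ and $u^{2a+2b}$, each of which solves \eqref{rec} on $\mathbb Z^2$. It is symmetric, $\chi(-1,b)=\chi(-2,0)=0$, and $\chi(-2,b+1)=-u^{-1}\chi(0,b)$. Hence the right side of \eqref{formula} satisfies \eqref{rec} and \eqref{bc}, and it equals $d_k$ at $(0,0)$.

By induction on $a+b$, formula \eqref{formula} holds for $a+b\le4$ and $|k|\le n-8$. Now subtract $u$ times the second equation of \eqref{rec} at $(a,b)$ from the first at $(a+1,b)$. This gives
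\[
c_k(a+2,b)-\theta c_k(a+1,b)+u\theta c_k(a,b)-u^3c_k(a-1,b)=0 .
\]
This recurrence and its analogue in $b$ extend \eqref{formula} to all $a,b\ge0$.

For the second claim we take $m=0$, the other cases being translates. Let $c_k^0$ be the right side of \eqref{formula} with $d_k=\delta_{k0}$. It vanishes for $|k|\ge2$. Define $\beta_{ijk}$ by requiring
\[
\langle\varphi^0_{ij},e_k\rangle=c_k^0(i-k,j+k),\qquad k\in[-j,i]\cap[-2,2].
\]
Since $\langle e_k,e_l\rangle=u^{|k-l|/2}$, the stated properties of $\beta_{ijk}$ follow. By \eqref{markov} and \eqref{bc}, the displayed identity persists, for the same $k$, when $(i,j)$ is replaced by any of the six neighbours in \eqref{h3}. If $i,j\ge-2$, all terms of \eqref{h3} lie in the span of these $e_k$, so \eqref{h3} follows from \eqref{rec}. On the other spheres $\varphi^0$, $A_1\varphi^0$ and $A_2\varphi^0$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
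By duality we may assume $p>2$. The functions $\varphi^m$ are bounded, so they lie in $\cA^2(\sigma)$. Let $w=\sigma(S_{(n,n)})$. By (F2), $\sigma(S_{(n+i,n+j)})=wt_1^it_2^j$ for $i,j>-n$. Hence, for $f\in\cA^2(\sigma)$, Lemma~\ref{solve} gives
\begin{equation}\label{gram}
\langle f,\varphi^m\rangle_{L^2(\sigma)}=wu^{3m}\sum_{i,j,k}t_1^it_2^j\beta_{ijk}\,c_{k+m}(i-k,j+k)=wu^{3m}\sum_{|l|\le3}g_l\,d_{m+l},
\end{equation}
where the $g_l$ do not depend on $f$, $m$ or $n$. Let $g(z)=\sum_lg_lz^l$. This Laurent polynomial is the middle sum in \eqref{gram} for $m=0$, with $c_k$ given by \eqref{formula} for $d_k=z^k$.

We first show that $g$ has a zero near $q^{3/2}$. For $d_k=z^k$, the right side of \eqref{formula} tends, as $b\to\infty$, to
\[
z^k(1-u^{3/2}z)\big(\chi(a,\infty)-u^{3/2}z^{-1}\chi(a-1,\infty)\big).
\]
Let $\eta\to0$. By Abel summation in $j$ and dominated convergence in $i$, the polynomial $(1-t_2)g$ converges to a Laurent polynomial which vanishes at $z=q^{3/2}$. This limit is not identically zero, because
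\[
g_0=w^{-1}\|\varphi^0\|_{L^2(\sigma)}^2\ge\sum_{j\ge0}t_2^j\chi(0,j)^2\ge\frac1{1-t_2}.
\]
The annulus
\[
\Omega=\{z:\ q^{4/p-1/2}<|z|<q^{4/p'-1/2}\}
\]
contains $q^{3/2}$. By Hurwitz's theorem, $g$ has a zero in $\Omega$ for all small $\eta$.

Fix such an $\eta$, and suppose that $P$ has finite norm $L$ on $L^p(\sigma)$, and hence on $L^{p'}(\sigma)$. Let $v$ equal $e_0$ on $S_{(n,n)}$ and vanish elsewhere, and take $f=Pv$. Then $\langle f,\varphi^m\rangle=\langle v,\varphi^m\rangle=w\delta_{m0}$, so \eqref{gram} gives
\begin{equation}\label{conv}
\sum_lg_l\,d_{m+l}=\delta_{m0},\qquad|m|\le n-10 .
\end{equation}
Since $\|e_k\|_{L^p(K)}\simeq q^{(n+k)(1/2-1/p)}$, H\"older's inequality gives
\[
|d_k|\le L\,q^{3k/p}\|e_0\|_{L^p(K)}\|e_k\|_{L^{p'}(K)}\lesssim L\,q^{k(4/p-1/2)},
\]
uniformly in $n$. The same bound holds with $p'$ in place of $p$.

Letting $n\to\infty$ along a subsequence, we obtain a sequence $(d_k)_{k\in\mathbb Z}$ which obeys both bounds and satisfies \eqref{conv} for all $m$. The series $\sum_kd_kz^{-k}$ then converges in $\Omega$, and its product with $g(z)$ is $1$. This contradicts the existence of a zero of $g$ in $\Omega$.
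\end{proof}

\end{document}
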